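\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Tagged particle diffusion in Kob--Andersen models]{Kob--Andersen lattice gases:\\ a short proof of tagged particle diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Kob--Andersen lattice gas on $\Z^d$ with parameter $s$, a particle may hop to a vacant neighboring site only if it has at least $s$ vacant neighbors both before and after the hop. Blondel and Toninelli proved that, for $2\le s\le d$ and at every density $\rho\in(0,1)$, the self-diffusion matrix of a tagged particle is non-degenerate. We give a short proof of their theorem. The tagged particle travels at the center of an empty cube, which advances by temporarily storing the particles in its way. The obstacles to this motion form a fixed, independent site percolation, and an explicit flow around them bounds the self-diffusion matrix from below. Starting from the variational formula for this matrix, the proof quotes nothing but Harris' inequality.
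\end{abstract}
\maketitle

{\sl MSC 2010 subject classifications}: 60K35, 60J27

{\sl Keywords}: Kob--Andersen model, self-diffusion, bootstrap percolation, flows

\section{Introduction}

A kinetically constrained lattice gas is an exclusion process in which a particle can jump only when enough sites around it are empty. Such processes are used in physics to describe the caging of molecules in a dense liquid near the glass transition. Their equilibrium is trivial, since Bernoulli product measures are reversible, but at high density their dynamics is extremely slow. It is then natural to ask whether a tagged particle, or \emph{tracer}, still diffuses.

The difficulty of this question depends on the constraint. In \emph{non-cooperative} models, some finite pattern of vacancies can cross any configuration. By letting such a pattern escort the tracer, one can adapt Spohn's proof \cite{spohn} that the self-diffusion matrix is positive; see \cite{BeTo,BiTo,Sh1}. In \emph{cooperative} models no such pattern exists. The main examples are the Kob--Andersen (KA) models \cite{KA}, for which simulations had suggested that the tracer stops diffusing above a critical density \cite{KA,KPS}.

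Toninelli, Biroli and Fisher \cite{TBF} showed that KA models are ergodic at all densities (see also \cite{CMRT}), and Toninelli and Biroli \cite{BiTo} proposed to compare the tracer with a random walk on a percolation cluster. The first complete proof of non-degeneracy is due to Blondel and Toninelli \cite{BT}. It starts from the result of \cite{TBF,CMRT} that a large box is typically \emph{frameable}, meaning that allowed jumps can empty its boundary. From frameable faces of all intermediate dimensions it builds a dependent bond percolation. The walk on this percolation is shown to be diffusive through a second renormalization and known results on disjoint crossings and effective conductivity. Finally, each step of the walk is realized by combining five kinds of composite moves. Ertul and Shapira \cite{ES} followed the same scheme, with the finer moves of \cite{MST}, and found the leading behavior of the self-diffusion coefficient at high density.

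In this paper we prove the theorem of \cite{BT}, for all $d$, $s$ and $\rho$, without frameability, dependent percolation or any result on random walks in random environment. We do not pursue the sharp estimates of \cite{ES}. There are three steps.
\begin{enumerate}
\item Cut $\Z^d$ into large blocks, and condition on the tracer being alone in its block. This event is very unlikely, but it costs only a constant factor. An empty block can store particles on the sublattice $3\Z^d$ and rearrange them at will. As a result it can change places with any adjacent \emph{good} block, that is, one whose $(d-1)$-dimensional layers are emptied by bootstrap percolation.
\item Blocks are good independently, with probability close to one. Since the block of the tracer is itself good, the exchanges never alter the set of good blocks.
\item In a coordinate plane, an explicit stream function gives a stationary divergence-free flow which avoids the bad blocks. We test the variational formula against this flow.
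\end{enumerate}

Several of these ideas have earlier sources. Rare droplets of vacancies, which advance because adjacent layers obey a lower-dimensional constraint, come from \cite{TBF} and are central in \cite{MST,ES}. Our exchange map has the same form as the one in \cite[Section 5]{BT}, where the tracer carries a cube of side two, and the path estimate that goes with it is standard. The bootstrap percolation bound is a weak form of a theorem of Schonmann \cite{schonmann}; we reprove it by the classical droplet argument (cf.\ \cite{vE,AL}). Bounding a diffusion coefficient by a test flow is the easy half of Thomson's principle. Shapira \cite{Sh2} recently developed this principle for the bulk diffusion of lattice gases, and suggested trying it for self-diffusion. Flattening a linear function on clusters of defects is a familiar device in homogenization \cite{JKO}. What we add is the storage argument, which replaces the combinatorics of frames in all dimensions at once, and the observation that moving a whole block leaves an independent percolation unchanged.

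Section \ref{model} defines the model and states the theorem. In Section \ref{scale} we choose the size of the blocks, and in Section \ref{flow} we construct the flow. Section \ref{comparison} contains the exchange of blocks and the proof of the theorem.

\section{Model and results}\label{model}

Fix integers $2\le s\le d$ and a density $\rho\in(0,1)$. We write $e_1,\dots,e_d$ for the basis vectors of $\Z^d$, and $x\sim y$ for nearest neighbors. In a configuration $\eta\in\{0,1\}^{\Z^d}$, the site $x$ is occupied if $\eta(x)=1$ and empty otherwise. The configuration $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ swapped, and $(\tau_x\eta)(y)=\eta(x+y)$. Let $\mu$ be the product Bernoulli measure of density $\rho$, and $\mu_0=\mu(\cdot\mid\eta(0)=1)$.

For $x\sim y$, set $c_{xy}(\eta)=1$ if $x$ is occupied, $y$ is empty, $x$ has at least $s$ empty neighbors in $\eta$, and $y$ has at least $s$ empty neighbors in $\eta^{xy}$. The jump from $x$ to $y$ is then called \emph{allowed}. Otherwise set $c_{xy}(\eta)=0$. In the KA model each allowed jump occurs at rate one. Note that the reverse of an allowed jump is allowed.

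Start the process from $\mu_0$, and let $X_t$ be the position of the tracer, the particle initially at the origin. Seen from the tracer, a jump from $x$ to $y$ changes $\eta$ into $\eta^{xy}$ if $x\ne0$, and into $\tau_y(\eta^{0y})$ if $x=0$. For $u\in\R^d$ and a local function $f$, put
\[
\nabla^u_{xy}f(\eta)=
\begin{cases}
f(\eta^{xy})-f(\eta)&\text{if }x\neq0,\\
u\cdot y+f(\tau_y(\eta^{0y}))-f(\eta)&\text{if }x=0.
\end{cases}
\]
The \emph{self-diffusion matrix} is the symmetric matrix $D(\rho)$ given by\footnote{The formula is written in \cite{BT} without the factor $1/2$, which has no bearing on positivity.}
\begin{equation}\label{var}
u\cdot D(\rho)u=\frac12\inf_{f\text{ local}}\cE_u(f),\qquad
\cE_u(f)=\sum_{x\in\Z^d}\sum_{y\sim x}\mu_0\Big(c_{xy}\,(\nabla^u_{xy}f)^2\Big).
\end{equation}
Its meaning comes from the invariance principle of Kipnis and Varadhan \cite{KV} and Spohn \cite{spohn}: since the process seen from the tracer is reversible and ergodic under $\mu_0$, the path $\varepsilon X_{\varepsilon^{-2}t}$ converges in law as $\varepsilon\to0$ to $\sqrt{2D(\rho)}\,W_t$, where $W$ is a standard Brownian motion in $\R^d$. We work with \eqref{var} only. For completeness, Remark \ref{ergodic} shows that the ergodicity also follows from our lemmas.

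\begin{theorem}[Blondel and Toninelli \cite{BT}]\label{main}
For all $2\le s\le d$ and $\rho\in(0,1)$, the matrix $D(\rho)$ is positive definite. In particular, $e_i\cdot D(\rho)e_i>0$ for $i=1,\dots,d$.
\end{theorem}

\begin{remark}[Walking rule]\label{walk}
Since $s\le d$, we can check the constraint as follows. Lift a particle off its site $x_0$. Suppose that, in the remaining configuration, $x_0\sim x_1\sim\dots\sim x_m$ are empty sites, each with at least $d$ empty neighbors. Then the particle can walk from $x_0$ to $x_m$ by allowed jumps.
\end{remark}

\section{Spanned cubes and characteristic lengthscale}\label{scale}

A \emph{$k$-cube of side $n$} is a subset of $\Z^d$ in which $k$ of the coordinates range over intervals of $n$ integers and the others are fixed.

\begin{definition}[Spanned cubes]
A $k$-cube $Q$ is \emph{spanned} if all its particles can be erased one after the other, in such a way that each has at least $k$ empty neighbors in $Q$ when its turn comes.
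\end{definition}

This is internal spanning for $k$-neighbor bootstrap percolation, and it makes no reference to the KA dynamics. It is a decreasing event which depends only on the configuration in $Q$. Recall Harris' inequality \cite{harris}: $\mu(E\cap F)\ge\mu(E)\mu(F)$ for decreasing events $E$ and $F$.

\begin{lemma}\label{bootstrap}
Let $p_k(n)$ be the $\mu$-probability that a $k$-cube of side $n$ is not spanned. For each $k\ge1$, $p_k(n)$ tends to zero faster than any power of $n$.
\end{lemma}

\begin{proof}
We have $p_1(n)=\rho^n$. Let $k\ge2$ and assume the claim for $k-1$. Take a $k$-cube $Q$ of side $n$. For $m\le n$, let $E_{m,n}$ be the event that all $(k-1)$-cubes of side $m$ in $Q$ are spanned. Then
\begin{equation}\label{union}
\mu(E_{m,n}^c)\le kn^kp_{k-1}(m).
\end{equation}
On $E_{m,n}$, if some $k$-cube of side $m$ in $Q$ is spanned, then so is $Q$. Indeed, once such a cube has been emptied, we can empty any of its unit translates in $Q$: the new sites form a spanned $(k-1)$-cube, and each of them has one more empty neighbor in the old cube. Repeating this empties $Q$.

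We use this observation twice. First, together with Harris' inequality it gives
\[
1-p_k(m+1)\ge(1-p_k(m))\,\mu(E_{m,m+1}).
\]
Hence $1-p_k(m)\ge\theta:=(1-\rho)\prod_{j\ge1}\mu(E_{j,j+1})$ for all $m$. Each factor is positive, and $\sum_j\mu(E^c_{j,j+1})<\infty$ by \eqref{union}, so $\theta>0$. Second, take $m=\lfloor\sqrt n\rfloor$. As $Q$ contains $m$ disjoint $k$-cubes of side $m$,
\[
p_k(n)\le(1-\theta)^m+kn^kp_{k-1}(m),
\]
which decays faster than any power of $n$.
\end{proof}

Let $\ell$ be an odd multiple of $3$, and let $B_0$ be the $d$-cube of side $\ell$ centered at the origin. The \emph{blocks} $B_z=B_0+\ell z$, $z\in\Z^d$, partition the lattice. A \emph{layer} is a $(d-1)$-cube of side $\ell$.

\begin{definition}[Good blocks]
A block is \emph{good} if the $d\ell$ layers it contains are all spanned.
\end{definition}

Every site of a layer has at least $d-1$ neighbors in that layer, so a block with at most one particle is good. The probability $\delta$ that a block is not good is at most $d\ell\,p_{d-1}(\ell)$. By Lemma \ref{bootstrap}, we can fix $\ell$ so large that
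\begin{equation}\label{choice}
\delta\le\frac1{16}\qquad\text{and}\qquad(\ell/3)^d\ge3\ell^{d-1}+1.
\end{equation}

\section{An auxiliary flow}\label{flow}

Let $\P$ be the law of independent site percolation $\omega\in\{0,1\}^{\Z^2}$ in which each site $z$ is closed ($\omega_z=0$) with probability $\delta\le1/16$, and open otherwise. In the next statement, $J_i$ should be read as the flux from $0$ to $e_i$, and $J_i^-:=J_i\circ\tau_{-e_i}$ as the flux from $-e_i$ to $0$.

\begin{proposition}\label{propflow}
There are functions $J_1,J_2\in L^2(\P)$ such that
\begin{itemize}
\item[(a)] $J_i(\omega)=0$ unless $\omega_0=\omega_{e_i}=1$;
\item[(b)] $J_1+J_2=J_1^-+J_2^-$;
\item[(c)] $\E J_1=1$ and $\E J_2=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the squares $F_z=z+\{0,1\}^2$, $z\in\Z^2$, and call two of them \emph{linked} if they share a closed site. Let $H(z)$ be the supremum of the height $w_2$ over all squares $F_w$ joined to $F_z$ by a chain of links, $F_z$ included. Then
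\begin{equation}\label{cov}
H(z)=z_2+h(\tau_z\omega),\qquad\text{where }h:=H(0)\ge0.
\end{equation}

Suppose that $h\ge n\ge1$. A shortest chain from $F_0$ to a square of height at least $n$ has at least $n$ links, and by minimality these links use distinct closed sites. The first site lies in $F_0$, and each subsequent one is among the $8$ sites surrounding its predecessor. Therefore
\[
\P(h\ge n)\le4\cdot8^{n-1}\delta^n\le2^{-n},
\]
and $h\in L^2(\P)$. Define
\[
J_1=H(0)-H(-e_2),\qquad J_2=H(-e_1)-H(0),
\]
except on the translation invariant null set where some $H(z)$ is infinite; there put $J_1=J_2=0$.

Linked squares have the same value of $H$. Since $F_0\cap F_{-e_2}=\{0,e_1\}$ and $F_0\cap F_{-e_1}=\{0,e_2\}$, this gives (a). By \eqref{cov},
\[
J_1^-=H(-e_1)-H(-e_1-e_2),\qquad J_2^-=H(-e_1-e_2)-H(-e_2),
\]
so both sides of (b) equal $H(-e_1)-H(-e_2)$. Finally, \eqref{cov} gives $\E H(z)=z_2+\E h$, and (c) follows.
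\end{proof}

\section{Exchange of blocks and proof of Theorem \ref{main}}\label{comparison}

Let $A$ be the event that the origin is the only occupied site of $B_0$, and let $\nu=\mu_0(\cdot\mid A)$. For $i=1,2$, let $G_i$ be the event that $B_{e_i}$ is good. Define $T_i\eta$ by first swapping $\eta(x)$ and $\eta(x+\ell e_i)$ for every $x\in B_0$, and then applying $\tau_{\ell e_i}$. Thus, in $T_i\eta$, the block $B_0$ keeps its content, $B_{-e_i}$ receives that of $B_{e_i}$, and every other $B_z$ receives that of $B_{z+e_i}$. In particular $T_i$ only permutes the coordinates outside $B_0$, so it preserves $\nu$.

\begin{proposition}\label{compare}
There is a constant $C=C(d,\rho)<\infty$ such that, for $i=1,2$, every $u\in\R^d$ and every local function $f$,
\[
\nu\Big(\one_{G_i}\,[\ell u_i+f\circ T_i-f]^2\Big)\le C\,\cE_u(f).
\]
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
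Identify $\Z^2$ with $\Z e_1+\Z e_2\subset\Z^d$, and let $\omega_z(\eta)$ be the indicator that $B_z$ is good, $z\in\Z^2$. Through $\omega$, we regard $J_i$ and $J_i^-$ as functions of $\eta$. Under $\nu$ the law of $\omega$ is $\P(\cdot\mid\omega_0=1)$. So $J_i\in L^2(\nu)$, and (a) and (c) give
\begin{equation}\label{mean}
\nu(J_1)=(1-\delta)^{-1},\qquad\nu(J_2)=0.
\end{equation}

We claim that $J_i=J_i^-\circ T_i$ on $A$. On $A\cap G_i$ the two exchanged blocks are both good, so $\omega(T_i\eta)=\tau_{e_i}\omega(\eta)$ and the claim holds. On $A\setminus G_i$ we have $\omega_{e_i}(\eta)=\omega_{-e_i}(T_i\eta)=0$, so both sides vanish by (a).

Let $f$ be local. By the claim, the invariance of $\nu$ under $T_i$, and (b),
\[
\sum_{i=1}^2\nu\big(J_i\cdot(f\circ T_i)\big)=\sum_{i=1}^2\nu(J_i^-f)=\sum_{i=1}^2\nu(J_if).
\]
Together with \eqref{mean} and $J_i=J_i\one_{G_i}$, this yields
\[
\frac{\ell u_1}{1-\delta}=\sum_{i=1}^2\nu\Big(J_i\,\one_{G_i}\,[\ell u_i+f\circ T_i-f]\Big).
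\]
By the Cauchy--Schwarz inequality and Proposition \ref{compare},
\[
\ell^2u_1^2\le2C\,\nu(J_1^2+J_2^2)\,\cE_u(f).
\]
Taking the infimum over $f$, we get $u\cdot D(\rho)u\ge c\,u_1^2$ with $c=c(d,\rho)>0$. The model is invariant under permutations of the axes, so $u\cdot D(\rho)u\ge c\max_ju_j^2$.
\end{proof}

It remains to prove Proposition \ref{compare}, for which we must realize $T_i$ by allowed jumps. In the next two lemmas all particles carry distinct labels, so that the tracer is followed automatically. A sequence of jumps is \emph{inside $\Lambda$} if the jumps take place in $\Lambda$ and are allowed whatever the configuration outside $\Lambda$.

Call the points of $3\Z^d$ \emph{parking sites}, and all other points \emph{road sites}. A \emph{cell} is a set $x+\{-1,0,1\}^d$ with $x\in3\Z^d$, and a \emph{box} is a product of intervals which is a union of cells. Blocks are boxes, and their centers are parking sites. Every box $\Lambda$ has the following property.
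\begin{itemize}
\item[(R)] The road sites of $\Lambda$ form a connected set, and each site of $\Lambda$ is adjacent to at least $d$ of them.
\end{itemize}
Adjacent cells touch along road sites, so it suffices to check (R) for one cell. A cell without its center is connected because $d\ge2$. Every site of a cell has at least $d$ neighbors in the cell. If one of these is the center, then there are $2d-2\ge d$ others.

Now let $\Lambda$ be a box with one side of length $\ell+3$ and all other sides of length $\ell$. It splits in two ways into a $d$-cube $K$ of side $\ell$ and a \emph{slab} $S$ of three parallel layers, since $S$ can lie at either end. Call a configuration in $\Lambda$ \emph{admissible} if, for one of the two splittings, the three layers of $S$ are spanned and $K$ is empty except possibly for its center.

\begin{lemma}\label{slab}
Any two admissible configurations in $\Lambda$ with the same set of labeled particles are connected by a sequence of jumps inside $\Lambda$.
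\end{lemma}

\begin{proof}
Call a configuration \emph{parked} if all road sites of $\Lambda$, and at least one parking site of $\Lambda$, are empty. In a parked configuration, by (R) and the walking rule, any particle can walk to any empty parking site. Three such trips swap any two particles. Hence all parked configurations with the same labeled particles are connected. Since jumps can be reversed, it suffices to connect each admissible configuration to a parked one.

Let $S_1,S_2,S_3$ be the layers of $S$, numbered away from $K$. We take the particles of $S_1$ in an order in which they can be erased, then likewise those of $S_2$, then those of $S_3$, and send each to an empty parking site of $K$. There is room for all of them by \eqref{choice}, since $K$ has $(\ell/3)^d$ parking sites and $\Lambda$ holds at most $3\ell^{d-1}+1$ particles. Between trips, the road sites of $K$ are empty.

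To see that each trip is possible, lift the particle off its site $x\in S_j$ and follow the straight line from $x$ to $K$. This line crosses the layers $S_{j-1},\dots,S_1$, which are already empty, and enters $K$ at a road site. Each site of this path in $S$ has at least $d-1$ empty neighbors in its own layer. For $x$ this holds by the choice of the order, and for the others because their layer is empty. The next site of the path is a $d$-th empty neighbor. Once in $K$, continue along road sites to an empty parking site, using (R) for $K$. The walking rule applies to the whole path.

At the end $S$ is empty, its parking sites included, so the configuration is parked.
\end{proof}

\begin{lemma}\label{exchange}
Let $z\in\Z^d$ and $e\in\{\pm e_1,\dots,\pm e_d\}$. Suppose that $B_z$ is empty except possibly for its center, and that $B_{z+e}$ is good. Then some sequence of jumps inside $B_z\cup B_{z+e}$ translates the content of $B_z$ by $\ell e$ and the content of $B_{z+e}$ by $-\ell e$.
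\end{lemma}

\begin{proof}
Cut $B_{z+e}$ into $\ell/3$ slabs orthogonal to $e$. The cube $B_z$ and the first slab form an admissible configuration. Translating the content of the cube by $3e$ and that of the slab by $-\ell e$ gives another admissible configuration in the same box, with the slab at the other end. By Lemma \ref{slab} the two are connected. The cube is now adjacent to the second slab, which has not been touched. Repeat until it has passed all $\ell/3$ slabs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Partition $A\cap G_i$ into finitely many events $Z$, according to the configuration in $B_{e_i}$. For each $Z$, Lemma \ref{exchange} gives a single sequence of $N_Z$ jumps which is allowed for all $\eta\in Z$, exchanges the two blocks, and brings the tracer to $\ell e_i$.

Seen from the tracer, let the $k$-th jump go from $x_k$ to $y_k$, and let $\Phi_k\eta$ be the configuration just before it. The pair $(x_k,y_k)$ depends only on $Z$ and $k$. The map $\Phi_k$ is a fixed permutation of the coordinates which leaves the coordinate $0$ in place, so it preserves $\mu_0$. On $Z$ we have $c_{x_ky_k}\circ\Phi_k=1$ and, by telescoping,
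\[
\ell u_i+f\circ T_i-f=\sum_{k=1}^{N_Z}(\nabla^u_{x_ky_k}f)\circ\Phi_k.
\]
By the Cauchy--Schwarz inequality and a change of variables,
\[
\mu_0\Big(\one_Z\,[\ell u_i+f\circ T_i-f]^2\Big)
\le N_Z\sum_{k=1}^{N_Z}\mu_0\Big(c_{x_ky_k}(\nabla^u_{x_ky_k}f)^2\Big)
\le N_Z^2\,\cE_u(f).
\]
Summing over $Z$ and dividing by $\mu_0(A)=(1-\rho)^{\ell^d-1}>0$ completes the proof.
\end{proof}

\begin{remark}[Ergodicity]\label{ergodic}
The proof above does not use the ergodicity of the process seen from the tracer, but the same lemmas imply it. An invariant function in $L^2(\mu_0)$ has zero Dirichlet form, so it is almost surely unchanged by allowed jumps. The set $\Z^d\setminus\{0\}$ is connected. By the Hewitt--Savage law, it therefore suffices to show that, for neighbors $x,y\ne0$, the configurations $\eta$ and $\eta^{xy}$, both with the tracer at $0$, are almost surely connected by allowed jumps.

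By symmetry, assume that $x-y$ is orthogonal to $e_1$. Take $\ell$ large, so that $x$ and $y$ lie in the same slab $S$ of $B_0$ orthogonal to $e_1$. As $\ell\to\infty$ we have $\delta\to0$. Hence, with $\mu_0$-probability tending to one, $B_0$ is good for both $\eta$ and $\eta^{xy}$, and (by Peierls' argument) $e_1$ lies in an infinite open cluster of $\omega$ in $\Z^2\setminus\{0\}$. Given $\omega$, the blocks of this cluster are independently empty with probability at least $(1-\rho)^{\ell^d}$, so almost surely one of them is empty. Bring it to $B_{e_1}$ along a self-avoiding path in the cluster, using Lemma \ref{exchange}. Then slide it in direction $-e_1$, as in the proof of that lemma, until it is adjacent to $S$. The same jumps work for $\eta$ and $\eta^{xy}$, and Lemma \ref{slab} connects the two resulting configurations.
\end{remark}

\end{document}
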